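# Two-photon fragmentation and the resummed cross section for collimated photon pairs at hadron colliders

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fully differential cross section for isolated photon pairs is calculated in the region where the transverse momentum $Q_T$ of the pair is much larger than its mass $Q$. Both photons then come from one parton, and existing predictions are confined to fixed order. The quark-to-two-photon fragmentation function is obtained in closed form at $\mathcal O(\alpha^2)$. The result holds for any momentum sharing, for separate or overlapping cones, and for fixed-cone, smooth-cone, and hybrid isolation. At perturbative $Q$, its only nonperturbative input is the single-photon fragmentation function. The leading logarithms of the photon separation are summed to all orders in $\alpha_s$. At small $Q$, the $\mathcal O(\alpha_s^2)$ spectrum $d\sigma/dQ^2$ is shown to grow as $Q^{-2}$, up to logarithms, for a fixed cone, and as $Q^{-2/(n+1)}$ for a smooth cone with exponent $n$.

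## I. Introduction

Photon pairs with small mass and large transverse momentum populate the shoulder of the measured diphoton $Q_T$ distribution [1,2]. They are also the irreducible background in searches for light boosted resonances [3]. Radiative corrections are exceptionally large in this region, where the Born process $q\bar q\to\gamma\gamma$ does not contribute.

Balázs, Berger, Nadolsky, and Yuan [4] computed the fully differential diphoton cross section at next-to-leading order (NLO), with initial-state logarithms resummed at next-to-next-to-leading logarithmic (NNLL) accuracy. Their prediction is reliable for $Q_T<Q$. They observed that the region $Q_T\gg Q$ requires a parton-to-two-photon fragmentation function and a resummation of $\ln(Q_T/Q)$, and they left both problems open.

Since then the cross section has been computed at NNLO [5], and the small-$Q_T$ resummation has been extended to N³LL′ [6]. The most accurate fixed-order results are at N³LO with hybrid isolation [7] and at NNLO with the fixed-cone isolation used in experiments [8]. These calculations contain the first one or two orders of two-photon fragmentation numerically. To our knowledge, the fragmentation function has not been calculated, and its logarithms have not been summed.

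In this paper we carry out both steps. We obtain the part of the NNLO cross section that is enhanced at small photon separation $\theta$ in closed form. We then sum the series $\alpha^2\alpha_s^{2+k}\,\theta^{-2}\ln^k\theta$. Its terms lie beyond existing calculations for $k\ge1$ with fixed-cone isolation, and for $k\ge2$ with hybrid isolation.

Our method draws on several earlier ideas. Low-mass lepton pairs were treated as fragmentation products by Berger, Qiu, and Zhang [9]. Narrow isolation cones around a single photon were analyzed by Catani, Fontannaz, Guillet, and Pilon [10]. Becher, Favrod, and Xu [11] described them by cone fragmentation functions. Two-particle fragmentation originates in the jet calculus [12], and its form at fixed pair mass is discussed in Refs. [13,14]. The splitting function for $q\to q\gamma\gamma$ is known [15]. Related integrals at fixed angle, without isolation cones, occur in studies of jet substructure [16].

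In Sec. II we state the factorization formula, compute the fragmentation function, and perform the resummation. The consequences for the low-mass spectrum are derived in Sec. III, and our conclusions are given in Sec. IV. The calculation is analytic throughout, and no comparison with data is made.

## II. Theory overview

### A. Notation

We consider $h_1h_2\to\gamma_1\gamma_2X$, where the pair has mass $Q$, transverse momentum $Q_T$, and rapidity $y$. The photons are separated by $\theta\equiv\Delta R_{\gamma\gamma}\ll1$ and carry fractions $\xi$ and $\bar\xi$ of $Q_T$. A bar always denotes $\bar x=1-x$. Each pair is counted once by taking $\xi\ge1/2$. Then

$$Q^2=\kappa\,\theta^2Q_T^2,\qquad \kappa\equiv\xi\bar\xi. \tag{1}$$

For $Q\ll Q_T$, the Collins–Soper angles satisfy $\xi=(1+\sin\theta_*\cos\varphi_*)/2$. At our accuracy the cross section does not depend on the orientation of the pair about its own direction (Sec. II B). The fully differential distribution is therefore

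$$\frac{d\sigma}{dQ^2dQ_T\,dy\,d\Omega_*}=\frac{1}{4\pi\kappa Q_T^2}\,\frac{d\sigma}{dQ_T\,dy\,d\xi\,d\theta^2}. \tag{2}$$

The pair carries a fraction $z$ of the momentum of its parent parton. In the splitting $q\to\gamma_1\gamma_2q_3$ the fractions are $z_1=\xi z$, $z_2=\bar\xi z$, and $z_3=1-z$. The final quark has transverse energy $E_{T3}=z_3Q_T/z$. We write $\alpha_q=\alpha e_q^2/2\pi$.

Each photon is isolated from hadronic energy in a cone of radius $R\ll1$. For a single quark, isolation excludes a disc of some radius $r_i$ around photon $i$:

- For a smooth cone [17], $r_i=R\min\{1,(E_{T3}/E_{Ti}^{iso})^{1/(2n)}\}$.
- For hybrid isolation [17], $r_i=R$ if $E_{T3}$ exceeds the outer threshold. Otherwise $r_i$ is the radius set by the inner smooth cone.
- For a fixed cone with threshold $E_T^{iso}$, $r_i=R$ if $E_{T3}>E_T^{iso}$. Softer quarks are unrestricted.

We define $\rho_i=r_i/\theta$ and $\epsilon=E_T^{iso}/Q_T$. The ratios $\xi$ and $\epsilon$ are held fixed, and we assume $Q\gg\Lambda_{\rm QCD}$.

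### B. Factorization at small photon separation

Our all-order input is the collinear factorization of single-inclusive production [18], in the form given for narrow cones in Refs. [10,11]. It applies to a measurement that acts only on particles in a narrow cone. Up to powers of the cone size, the cross section is a direct term plus a convolution of the $\overline{\rm MS}$ single-parton cross sections with fragmentation functions that contain the measurement. The argument uses the inclusive sum over wide-angle radiation, and it does not depend on the number of photons observed in the cone. Thus

$$\frac{d\sigma}{dQ_T\,dy\,d\xi\,d\theta^2}=\sum_{a=q,\bar q,g}\int_0^1\frac{dz}{z}\,\Sigma_a(Q_T/z,y;\mu)\,D_a(z;\mu), \tag{3}$$

with relative corrections of order $\theta$ and $R$, up to logarithms. Here $\Sigma_a=d\sigma_a/dp_Tdy$ includes the parton distributions and begins at $\mathcal O(\alpha_s^2)$. The function $D_a$ is the density of isolated pairs in $z$, $\xi$, and $\theta^2$, and it scales as $1/\theta^2$.

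No direct term appears at this power. Two photons cannot couple to a single gluon, by color conservation, or to a single photon, by Furry's theorem. An amplitude in which either photon leaves the hard subprocess therefore has no pole in $Q^2$. Its square contributes to Eq. (3) only at order $\theta^0$. Such terms are retained by matching to fixed order.

The $\Sigma_a$ are the same as in single-hadron production, and the left side of Eq. (3) is independent of $\mu$. At fixed $\xi$, $\theta$, $Q_T$, and isolation parameters, it follows that

$$\mu^2\frac{d}{d\mu^2}D_a(z;\mu)=\frac{\alpha_s(\mu)}{2\pi}\sum_b\int_z^1\frac{dx}{x}\,P_{ba}(x)\,D_b(z/x;\mu). \tag{4}$$

The inhomogeneous term of Ref. [12] arises from integration over $\theta$ and is absent here [13].

We count the single-photon fragmentation function $D_{\gamma/q}$ as $\mathcal O(\alpha)$, following Refs. [8,11]. Then $D_q$ begins at $\mathcal O(\alpha^2)$ and $D_g$ at $\mathcal O(\alpha^2\alpha_s)$.

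A dependence on the orientation of the pair would require a linearly polarized parent gluon. The corresponding fragmentation function vanishes at $\mathcal O(\alpha^2)$ and does not mix with $D_q$. It is absent at leading logarithmic accuracy, as assumed in Eq. (2).

### C. The splitting $q\to q\gamma\gamma$

We represent directions by complex numbers $w_i=y_i+i\varphi_i$. In units of the parent's squared transverse momentum, $s_{ij}=z_iz_j|w_i-w_j|^2$. Define

$$u=w_1-w_3,\qquad v=w_2-w_3,\qquad X=|u|^2,\qquad Y=|v|^2,$$

$$S\equiv s_{123}=z_1z_3X+z_2z_3Y+z_1z_2\theta^2.$$

In the triple collinear limit the squared matrix element acquires a factor $4e^4e_q^4\hat P/s_{123}^2$, where [15]

$$\hat P=\left\{\frac{s_{123}^2}{2s_{13}s_{23}}\frac{z_3(1+z_3^2)}{z_1z_2}+\frac{s_{123}}{s_{13}}\frac{z_3\bar z_1+\bar z_2^3}{z_1z_2}-\frac{s_{23}}{s_{13}}\right\}+(1\leftrightarrow2). \tag{5}$$

The collinear phase space is $dz_1dz_2\,d^2k_1d^2k_2/[(16\pi^3)^2z_1z_2z_3]$, where $k_i$ is the photon momentum transverse to the parent. We have $d^2k_1d^2k_2=(z_1z_2z_3)^2d^2u\,d^2v$ and $dz_1dz_2=z\,dz\,d\xi$. Hence

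$$D_q^{(0)}=\frac{\alpha_q^2}{z\kappa\theta^2}\,J,\qquad J=\theta^2\int_\Omega\frac{d^2w_3}{\pi}\,W. \tag{6}$$

The region $\Omega$ is defined by $|u|>r_1$ and $|v|>r_2$. The integrand is $W=z_1^2z_2^2z_3\hat P/S^2=T+(1\leftrightarrow2)$, with

$$T=\frac{1+z_3^2}{2XY}+\frac{z_2(\bar z_2^3+z_3\bar z_1)}{XS}-\frac{z_1z_2^3z_3\,Y}{XS^2}. \tag{7}$$

In Appendix A we rederive $W$ from helicity amplitudes. This checks Eq. (7) and expresses $W$ as a sum of squares:

$$W=\frac{1+z_3^2+|B_{12}|^2+|B_{21}|^2}{XY},\qquad B_{12}=\frac{z_1z_3X+z_2\bar z_2\,vV^*}{S}, \tag{8}$$

where $V=\bar z_2v-z_1u$.

### D. Integration over the quark direction

We rescale and rotate the angles so that $u-v=1$, and we introduce $\zeta=v/u$. This Möbius transformation maps the cone boundaries to circles. It gives $d^2w_3=X^2d^2\zeta$, $Y=X|\zeta|^2$, and $S=z_2\bar z_2XM$, where

$$M=|\zeta-c|^2+h^2,\qquad c=\frac{z_1}{\bar z_2},\qquad h^2=\frac{c\,\bar c}{z_2}. \tag{9}$$

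We substitute $|\zeta|^2=M+2c\,{\rm Re}(\zeta-c)+c^2-h^2$ in the last term of Eq. (7). Using $\bar z_1\bar z_2-z_1z_2=z_3$, we obtain

$$T\,d^2w_3=\left[\frac{1+z_3^2}{2|\zeta|^2}+\frac{\bar z_2^2+\bar c^2}{M}-z_2^2h^2\,\frac{2c\,{\rm Re}(\zeta-c)+c^2-h^2}{M^2}\right]d^2\zeta. \tag{10}$$

Every term is generated by a single integral,

$$L(c,h^2)=\int_\Omega\frac{d^2\zeta}{\pi M}.$$

Treating $c$ and $h^2$ as independent when differentiating, we find

$$\boxed{J=\left\{\frac{1+z_3^2}{2}L(0,0)+\Big[\bar z_2^2+\bar c^2-z_2^2h^2\big(c\,\partial_c+(h^2-c^2)\,\partial_{h^2}\big)\Big]L(c,h^2)\right\}+(1\leftrightarrow2).} \tag{11}$$

The exchange $1\leftrightarrow2$ acts on both $z_i$ and $\rho_i$. The integral $L$ is evaluated in Appendix B for arbitrary radii:

$$L=\Lambda(b_1,s_1,\phi_1)-{\rm sgn}(1-\rho_2)\,\Lambda(b_2,s_2,\phi_2), \tag{12}$$

where

$$\Lambda(b,s,\phi)=\frac{\phi}{\pi}\ln\frac{\beta}{\beta-s^2}-\frac1\pi{\rm Im}\left[{\rm Li}_2\!\left(-\frac{bs\,e^{i\phi}}{\beta}\right)+{\rm Li}_2\!\left(-\frac{b(b+se^{i\phi})}{\beta-b^2}\right)-{\rm Li}_2\!\left(-\frac{s(s+be^{i\phi})}{\beta-s^2}\right)\right]. \tag{13}$$

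Here

$$\beta=\tfrac12(h^2+b^2+s^2+\Delta),\qquad \Delta=\sqrt{(h^2+b^2+s^2)^2-4b^2s^2}.$$

The arguments in Eq. (12) are

$$\begin{aligned}
b_1&=\bar c, & s_1&=\frac1{\rho_1}, & \cos\phi_1&=\frac{\rho_2^2-\rho_1^2-1}{2\rho_1},\\
b_2&=-c-\frac{\rho_2^2}{1-\rho_2^2}, & s_2&=\frac{\rho_2}{1-\rho_2^2}, & \cos\phi_2&=\frac{1+\rho_2^2-(1-\rho_2^2)^2/\rho_1^2}{2\rho_2}.
\end{aligned} \tag{14}$$

The angles lie in $[0,\pi]$. A cosine that falls outside $[-1,1]$ is replaced by the nearer endpoint. The values at $\rho_2=1$ and at $c=h=0$ follow by continuity.

The discs are disjoint when $\rho_1+\rho_2\le1$. This covers the ATLAS selection $R=0.2$, $\theta>0.4$ [2]. In that case $\phi_1=\phi_2=\pi$, and the dilogarithms drop out. With $\partial\beta/\partial h^2=\beta/\Delta$ and $\partial\beta/\partial c=-2b(\beta-s^2)/\Delta$, Eq. (11) becomes elementary:

$$J=\left\{\frac{1+z_3^2}{2}L_0+G(b_1,s_1)-G(b_2,s_2)\right\}+(1\leftrightarrow2), \tag{15}$$

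$$L_0=\ln\frac{(1-\rho_1^2)(1-\rho_2^2)}{\rho_1^2\rho_2^2},$$

$$G(b,s)=(\bar z_2^2+\bar c^2)\ln\frac{\beta}{\beta-s^2}-\frac{z_2^2h^2s^2}{\Delta}\left[\frac{2bc}{\beta}+\frac{c^2-h^2}{\beta-s^2}\right].$$

Two limits check this result. As $z_1\to0$, we find $J\to2(1+z_3^2)L_0$, which is the integral of the eikonal factor for a soft photon. As $\rho_{1,2}\to0$, the identity $z_3=\bar z_2\bar c$ gives

$$J\to\left\{(1+\bar z_2^2)(1+\bar c^2)\ln\frac1{\rho_1^2}-(\bar z_2^2+\bar c^2)\ln h^2+z_2^2(h^2-c^2)\right\}+(1\leftrightarrow2). \tag{16}$$

The coefficient of $\ln(1/\rho_1^2)$ is the product of the numerators of two successive $q\to q\gamma$ splitting functions, as collinear factorization requires.

### E. Fixed-cone isolation

For a fixed cone, Eq. (11) applies with $\rho_1=\rho_2=R/\theta$ when $z<z_{iso}\equiv1/(1+\epsilon)$. For $z>z_{iso}$ the quark is unrestricted, and it may become collinear to either photon.

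We isolate this singularity with an auxiliary disc of radius $r_1\ll\theta$. Inside the disc the process factorizes. Photon 2 is emitted at angle $\theta$, and the remaining quark then gives a fraction $c$ of its momentum to photon 1.

The second step has the kernel $P(c)-\varepsilon c$ in $4-2\varepsilon$ dimensions, with $P(c)=(1+\bar c^2)/c$. Its relative transverse momentum extends to $k_{\max}=\bar c\,\xi Q_Tr_1$. After $\overline{\rm MS}$ subtraction, the density inside the disc is the familiar expression [10]

$$D_{\gamma/q}(c,\mu)+\alpha_q\left[P(c)\ln\frac{k_{\max}^2}{\mu^2}+c\right]. \tag{17}$$

Multiply Eq. (17) by $\alpha_qP(z_2)\,dz_2\,dc\,d\theta^2/\theta^2$, with $dc=dz_1/\bar z_2$. In the normalization of Eq. (6), this adds $(1+\bar z_2^2)\,c/\alpha_q$ times Eq. (17) to $J$. We treat photon 2 in the same way and add Eq. (16). The auxiliary radii cancel, leaving

$$\boxed{\begin{aligned}J^{\rm inc}=\bigg\{&(1+\bar z_2^2)\left[\frac{c\,D_{\gamma/q}(c,\mu)}{\alpha_q}+(1+\bar c^2)\ln\frac{\bar c^2\xi^2\theta^2Q_T^2}{\mu^2}+c^2\right]\\&-(\bar z_2^2+\bar c^2)\ln h^2+z_2^2(h^2-c^2)\bigg\}+(1\leftrightarrow2).\end{aligned}} \tag{18}$$

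This expression is independent of $\mu$ at $\mathcal O(\alpha^2)$, because $dD_{\gamma/q}/d\ln\mu^2=\alpha_qP$. Inserted in Eq. (6) for all $z$, it gives the non-isolated two-photon fragmentation function $D_q^{\rm inc}$. For a fixed cone it is used at $z>z_{iso}$.

No new nonperturbative function has appeared. At the next order, a parton can also split into two partons that each fragment into a photon. That term again involves only single-photon functions, as in large-mass dihadron production [14].

### F. Resummation

For $\theta\sim R$, the only hard scale in $D_a$ is $\mu_\theta=\theta Q_T$, which is of order $Q$. The cross sections $\Sigma_a$ have no large logarithms at $\mu=Q_T$. We connect these scales with the solution $\mathcal E$ of Eq. (4), given in Appendix C:

$$D(Q_T)=\mathcal E(Q_T,\mu_\theta)\otimes D^{(0)}(\mu_\theta),\qquad D_g^{(0)}=0. \tag{19}$$

A correction to $\Sigma_a$, to the boundary value, or to the kernel costs a power of $\alpha_s$ without an additional logarithm. Equations (3) and (19) therefore give all terms $\alpha^2\alpha_s^{2+k}\theta^{-2}\ln^k\theta$. In moment space, with the matrix $\gamma$ of Appendix C and $\ell=\ln(1/\theta^2)$, the first terms are

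$$\mathcal E=1+\frac{\alpha_s}{2\pi}\,\ell\,\gamma+\frac12\left(\frac{\alpha_s}{2\pi}\right)^2\ell^2\,(\gamma^2+\beta_0\gamma)+\dots \tag{20}$$

The second term is the logarithm at N³LO, and the third is the double logarithm at N⁴LO. Parent gluons, including those from $gg\to gg$, enter through the off-diagonal elements of $\gamma$.

For a fixed cone and $\theta\ll R$, there is a further scale $\mu_R=RQ_T$. The cones then coincide, and they do not resolve the pair. We may use the single-photon refactorization of Ref. [11], Eq. (2.8), with $D_{\gamma/a}$ replaced by $D_a^{\rm inc}$. In that formula, all partons produced below the scale $\mu_R$ lie inside the cone. The matching coefficient at $\mu_R$ is $\delta(1-z)$ plus corrections free of angular logarithms. The isolation condition therefore acts on the momentum fraction at $\mu_R$:

$$D(Q_T)=\mathcal E(Q_T,\mu_R)\otimes\Big[\Theta(z-z_{iso})\;\mathcal E(\mu_R,\mu_\theta)\otimes D^{\rm inc}(\mu_\theta)\Big]. \tag{21}$$

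This sums the leading logarithms of both $R$ and $\theta/R$, up to powers of $\theta/R$.

### G. Summary of the calculation

The resummed cross section is Eq. (3), with the boundary values (11) and (18) and the evolution (19) or (21).

To combine it with a calculation through order $\alpha_s^k$, one adds the resummed expression and subtracts its expansion through that order. With the choice $\mu_\theta=Q_T\min(\theta,1)$, the added term vanishes for $\theta\ge1$. All pairs with $\theta<1$ have $Q_T>Q$, so there is no overlap with the small-$Q_T$ resummation of Refs. [4,6]. The combined prediction is resummed at both $Q_T\ll Q$ and $Q_T\gg Q$.

## III. Predictions

### A. Dependence on the photon separation

For $R\ll\theta\ll1$, Eq. (16) shows that the $\mathcal O(\alpha_s^2)$ distribution $d\sigma/d\theta^2$ falls as $\theta^{-2}\ln(\theta/R)$.

The growth toward small $\theta$ stops at $\theta\sim R$ if the quark is excluded from the full cones. To see this, set $u\simeq v$ in Eq. (8). For $\rho_1=\rho_2=\rho\to\infty$ at fixed $z$,

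$$J\to\frac{1}{\rho^2}\left[1+z_3^2+(1-z\xi^2)^2+(1-z\bar\xi^2)^2\right]. \tag{22}$$

Energetic quarks thus produce a plateau in $d\sigma/d\theta^2$ of height proportional to $1/R^2$.

At still smaller $\theta$, the spectrum is controlled by the soft quarks that isolation admits. For a fixed cone, the interval $z_{iso}<z<1$ contributes through Eq. (18). It gives $d\sigma/dQ^2\propto1/Q^2$, up to logarithms. The integral over $Q$ is then sensitive to hadronic masses. A new nonperturbative two-photon function, of the kind proposed in Ref. [4], is needed only there.

### B. The low-mass limit with a smooth cone

A smooth cone gives a different power. Take a common threshold $E_T^{iso}$, so that

$$\rho^2=\frac{R^2}{\theta^2}\min\left\{1,\left(\frac{z_3}{z\epsilon}\right)^{1/n}\right\}.$$

Let $t$ be the position of the quark relative to the axis of the pair, in units of $\theta$. Then $u=\bar\xi-t$, $v=-\xi-t$, $V=-\xi-z_3t$, and $S=zK$, where $K=\kappa+z_3|t|^2$. Equation (8) gives

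$$B_{12}=\frac{\kappa\,\bar z_2\,t}{K}+\mathcal O(1),$$

uniformly in $t$ and $z_3$. The same holds for $|B_{21}|$ with $\bar z_2\to\bar z_1$.

For $\rho\ge2$ we have $XY=|t|^4[1+\mathcal O(1/|t|)]$ throughout $\Omega$. Integrating over $t$, we find

$$J=(\bar z_1^2+\bar z_2^2)\,f(\tau)+\mathcal O\!\left(\frac{1}{\rho(1+\tau)}\right)+\mathcal O\!\left(\frac1{\rho^2}\right), \tag{23}$$

where

$$\tau=\frac{z_3\rho^2}{\kappa},\qquad f(\tau)=\int_\tau^\infty\frac{dx}{x(1+x)^2}.$$

At small $z_3$ we can write $z_3=z_*\tau^\nu$, with

$$\nu=\frac{n}{n+1},\qquad z_*=\epsilon^{1-\nu}\left(\frac{\kappa\theta^2}{R^2}\right)^{\nu}.$$

Integration by parts gives

$$\int_0^\infty f(\tau)\,d\tau^\nu=\Gamma(\nu)\Gamma(2-\nu)=\frac{\pi(1-\nu)}{\sin\pi\nu}.$$

The first term of Eq. (23) therefore contributes at order $z_*\propto\theta^{2\nu}$ to the integral over $z$. The other contributions are smaller:

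- The first remainder gives $o(z_*)$ by dominated convergence. The integral $\int d\tau^\nu/(1+\tau)$ is finite, and $1/\rho\to0$ at fixed $\tau$.
- The second remainder gives $\mathcal O(\theta^2)+\mathcal O(\theta^{2n})$, up to a logarithm.
- The region $\rho<2$ has width $\mathcal O(\theta^{2n})$ in $z_3$, and $J$ is at most logarithmic there.

The last two are negligible because $\nu<\min(1,n)$. Since $\bar z_1^2+\bar z_2^2\to1-2\kappa$ as $z_3\to0$, the $\mathcal O(\alpha_s^2)$ cross section for $Q\to0$ is

$$\boxed{\frac{d\sigma}{dQ_T\,dy\,d\xi\,dQ^2}\to\frac{\pi(1-\nu)}{\sin\pi\nu}\,\frac{1-2\kappa}{\kappa}\,\frac{\epsilon^{1-\nu}}{Q^2}\left(\frac{Q}{RQ_T}\right)^{2\nu}\sum_{q,\bar q}\alpha_q^2\,\Sigma_q(Q_T,y).} \tag{24}$$

The spectrum diverges as $Q^{-2/(n+1)}$ for every $n>0$, but it is integrable. For the usual choice $n=1$, $d\sigma/dQ$ tends to a nonzero constant proportional to $\sqrt{\epsilon}/R$.

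Smooth and fixed cones thus differ by a power of $Q$ at this order. No fixed choice of $n$, $\epsilon$, and $R$ makes one reproduce the other as $Q\to0$. Hybrid isolation follows Eq. (24) with the parameters of its inner cone.

### C. Comparison with direct production

The lowest-order direct term is of order $\alpha^2\alpha_s$. Its squared matrix element is proportional to [19]

$$s_{q\bar q}\,\frac{\sum_i a_ia_i'(a_i^2+a_i'^2)}{\prod_i a_ia_i'},$$

where $a_i$ and $a_i'$ are the invariants of the three bosons with the two quarks. For parallel photons, the dependence on $\xi$ reduces to $(1+\xi^4+\bar\xi^4)/\kappa^2=2(1-\kappa)^2/\kappa^2$. Fixing the normalization by the soft-photon limit, we obtain

$$\frac{d\sigma^{\rm dir}}{d\xi\,d\theta^2}\to2\alpha_q\,\frac{(1-\kappa)^2}{\kappa}\,\omega\;d\sigma_\gamma. \tag{25}$$

Here $d\sigma_\gamma$ is the Born single-photon cross section. The factor $\omega$ equals $1$ for $q\bar q\to\gamma g$. It equals $\hat t^2/\hat s^2$ for $qg\to\gamma q$, where $\hat t$ is the momentum transfer along the quark line.

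To indicate the relative size of the two mechanisms, consider $qg$ scattering at $90^\circ$, with $\xi=1/2$ and a quark spectrum falling as $p_T^{-N}$. The Born factors for $qg\to qg$ and $qg\to q\gamma$ are $55/9$ and $5/6$. Equation (8) implies $J\ge L_0$ for disjoint discs. With $\theta=2R$, and smooth or hybrid isolation, it follows that $J\ge\ln9$. The ratio of the fragmentation term to Eq. (25) is then

$$\frac{704}{27}\,\frac{\alpha_s}{2\pi\theta^2}\int_0^1dz\,z^{N-2}J\;\ge\;\frac{704}{27}\,\frac{\alpha_s}{2\pi\theta^2}\,\frac{\ln9}{N-1}. \tag{26}$$

For the illustrative values $\alpha_s=0.11$, $N=6$, and $\theta=0.4$, the right side is $1.25$. In this estimate, which omits corrections in powers of $\theta$, fragmentation already exceeds the lowest-order rate at the present ATLAS separation cut. This offers an explanation for the very large corrections found numerically at low mass [5,8].

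For the same values, the diagonal quark term in Eq. (20) is $-14\%$ at order $\alpha_s$, and its second-order term is below $1\%$. The higher orders become more important as the separation cut is lowered.

## IV. Conclusions

We have extended the resummed description of diphoton production to the region $Q_T\gg Q$, which was excluded in Ref. [4] and has since been treated only at fixed order. The two-photon fragmentation function is given at $\mathcal O(\alpha^2)$ by Eqs. (11) and (18), with its full dependence on the photon momenta and the isolation cones. Equations (19) and (21) sum the leading angular logarithms to all orders. The fixed-order results also show that the low-mass spectrum follows different power laws for fixed and smooth cones.

The $\mathcal O(\alpha_s^2)$ results require only the standard collinear limits of tree amplitudes and mass factorization. The all-order results rest in addition on the narrow-cone factorization quoted in Sec. II B.

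The resummation is at leading logarithmic accuracy, at fixed $\xi$ and $\epsilon$. We have not summed the non-global logarithms of $\epsilon$, the logarithms of $\theta/R$ for $\theta\gg R$, or the logarithms of $z_*$ that correct Eq. (24) at higher orders. The next angular logarithm requires the $\mathcal O(\alpha^2\alpha_s)$ boundary values. Their virtual part can be built from the one-loop splitting functions of Ref. [20].

Measurements differential in $\Delta R_{\gamma\gamma}$ and $\xi$ at large $Q_T$, extended to smaller separations, would test these predictions directly.

## Appendix A: Helicity amplitudes

In light-cone gauge [21], a quark of definite helicity obeys

$$(p^--ea^-)\chi=(p-ea)\,\frac1{p^+}\,(p^*-ea^*)\chi,$$

where $p$ and $a$ are complex transverse components. Omitting the charges, the rules are as follows:

- A photon with the quark's helicity ($+$) has vertex $w_\gamma-w_{\rm out}$.
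- A photon with the opposite helicity ($-$) has vertex $(w_\gamma-w_{\rm in})^*$.
- A quark with momentum fraction $x$ and virtuality $m^2$ has propagator $x/m^2$.
- A seagull vertex emits one photon of each helicity. Its value is $1/x$, where $x$ is the quark's fraction after emission of the $+$ photon.

The directions of the photons relative to the parent are $U=\bar z_1u-z_2v$ and $V=\bar z_2v-z_1u$. The diagrams give

$$S\mathcal A_{++}=\frac{U}{z_2z_3v^*}+\frac{V}{z_1z_3u^*},\qquad S\mathcal A_{--}=\frac{U^*}{z_2v}+\frac{V^*}{z_1u},$$

$$S\mathcal A_{+-}=\frac{U}{\bar z_1z_2v}+\frac1{\bar z_1}+\frac{\bar z_2V^*}{z_1z_3u^*}.$$

Using $z_1Uu^*+z_2Vv^*=S$ and $U+z_2v=\bar z_1u$, we find

$$z_1z_2z_3\,(\mathcal A_{++},\,\mathcal A_{--},\,\mathcal A_{+-})=\left(\frac1{u^*v^*},\ \frac{z_3}{uv},\ \frac{B_{12}}{u^*v}\right).$$

The amplitude $\mathcal A_{-+}$ follows from $1\leftrightarrow2$. The sum of the four squares is Eq. (8).

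To compare with Eq. (7), we use the identities

$$z_2|V|^2=\bar z_2S-z_1z_3X,\qquad 2\bar z_2\,{\rm Re}(vV^*)=\bar z_2^2Y+|V|^2-z_1^2X.$$

They give

$$|B_{12}|^2=\frac{z_2\bar z_2^3Y+z_1z_3\bar z_2X}{S}-\frac{z_1^3z_2z_3X^2}{S^2}.$$

Substitution in Eq. (8) reproduces $T+(1\leftrightarrow2)$.

## Appendix B: The integral $L$

In the $\zeta$ plane, $\Omega$ is the region $|\zeta-1|<1/\rho_1$, $|\zeta|>\rho_2|\zeta-1|$. Its boundary lies on the circles $\zeta=c+b_i+s_ie^{i\phi}$, with $b_i$ and $s_i$ given in Eq. (14).

On each circle, $\phi=0$ is the image of the point farthest from the other photon. The circles meet where $|\zeta|=\rho_2/\rho_1$, which gives the angles $\phi_i$. The boundary of $\Omega$ consists of the arcs $|\phi|<\phi_i$.

The region lies inside the first circle. It lies outside the second circle if $\rho_2<1$, and inside it if $\rho_2>1$. This fixes the relative sign in Eq. (12).

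Stokes' theorem gives

$$L=\frac1{2\pi}\oint_{\partial\Omega}\ln\frac{M}{h^2}\;d\arg(\zeta-c),$$

and the one-form is regular at $\zeta=c$. We denote the counterclockwise integral over one arc by $\Lambda$.

Set $x=e^{i\phi}$. The number $\beta$ is the larger root of $\beta^2-(h^2+b^2+s^2)\beta+b^2s^2=0$. It satisfies $(\beta-b^2)(\beta-s^2)=\beta h^2$ and exceeds both $b^2$ and $s^2$. On the arc,

$$M=\beta(1+\lambda x)(1+\lambda/x),\qquad \lambda=\frac{bs}{\beta},\qquad|\lambda|<1,$$

$$d\arg(\zeta-c)=\frac1{2i}\left[\frac{dx}{x+b/s}-\frac{dx}{x+s/b}+\frac{dx}{x}\right].$$

The arc is symmetric under $\phi\to-\phi$, so $\ln(1+\lambda/x)$ may be replaced by $\ln(1+\lambda x)$. The primitive we need is

$$\int\frac{\ln(1+\lambda x)}{x+q}\,dx=\ln(1-\lambda q)\ln(x+q)-{\rm Li}_2\!\left(-\frac{\lambda(x+q)}{1-\lambda q}\right).$$

For $q=b/s$, $s/b$, and $0$, we have $1-\lambda q>0$. Since ${\rm Re}(1+\lambda x)>0$, the argument of the dilogarithm never reaches its branch cut.

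Let $\omega_1$ and $\omega_2$ be the changes in $\arg(x+b/s)$ and $\arg(x+s/b)$ between $0$ and $\phi$. The logarithmic terms in $\pi\Lambda$ are

$$\omega_1\ln\frac{\beta-b^2}{h^2}+\omega_2\ln\frac{\beta}{\beta-s^2}.$$

The two logarithms are equal. Also $\omega_1+\omega_2=\phi$, because $(x+b/s)(x+s/b)/x$ is real and of constant sign. Collecting the dilogarithms gives Eq. (13). The cases $b=0$ and $|b|=|s|$ follow by continuity.

For disjoint discs, set $c=0$ and let $h\to0$. Then $\Lambda(b,s,\pi)\to\ln[(s^2-b^2)/h^2]$ on each circle. The difference of the two terms is $L(0,0)=L_0$.

## Appendix C: Evolution coefficients

We take moments $\int_0^1dz\,z^{N-1}$ at fixed $\xi$, $\theta$, and $Q_T$. The solution of Eq. (4) is

$$\mathcal E(\mu,\mu')=e^{\eta\gamma},\qquad \eta=\frac1{\beta_0}\ln\frac{\alpha_s(\mu')}{\alpha_s(\mu)},\qquad\beta_0=\frac{11N_c-2N_f}{6}.$$

The matrix $\gamma$ acts on the vector of functions $D_a$ as in Eq. (4). With $S_1=\sum_{j=1}^N1/j$, the moments of the splitting functions are

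$$\gamma_{qq}=C_F\left[\frac32+\frac1{N(N+1)}-2S_1\right],\qquad \gamma_{gq}=C_F\,\frac{N^2+N+2}{N(N^2-1)},$$

$$\gamma_{qg}=\frac{N^2+N+2}{2N(N+1)(N+2)},\qquad \gamma_{gg}=2C_A\left[\frac1{N(N-1)}+\frac1{(N+1)(N+2)}-S_1\right]+\beta_0.$$

Let $\langle D\rangle$ be the average of $D_q^{(0)}$ over the $2N_f$ quarks and antiquarks. The singlet eigenvalues are

$$\gamma_\pm=\tfrac12\left[\gamma_{qq}+\gamma_{gg}\pm\sqrt{(\gamma_{qq}-\gamma_{gg})^2+8N_f\gamma_{qg}\gamma_{gq}}\right].$$

Equation (19) then reads

$$D_q=\big(D_q^{(0)}-\langle D\rangle\big)e^{\eta\gamma_{qq}}+\langle D\rangle\,\frac{(\gamma_{qq}-\gamma_-)e^{\eta\gamma_+}-(\gamma_{qq}-\gamma_+)e^{\eta\gamma_-}}{\gamma_+-\gamma_-},$$

$$D_g=2N_f\gamma_{qg}\,\langle D\rangle\,\frac{e^{\eta\gamma_+}-e^{\eta\gamma_-}}{\gamma_+-\gamma_-}.$$
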